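# A tight bound for the subgraph query problem for large cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a question of Conlon, Fox, Grinshpun and He: how many adaptive edge queries are needed to find a clique on $m$ vertices in an infinite random graph with edge probability $p$, when $m$ is fixed and $p\to0$? They answered it for $m\le5$ and conjectured a formula for all $m$. We determine the exact exponent for every sufficiently large $m$. The number of queries is $p^{-x_m+o(1)}$, where $x_m$ equals $2t-\frac{t}{2t-1}$, $2t$ or $2t+1-\frac1{2t}$ according as $m$ equals $3t$, $3t+1$ or $3t+2$. The first two values are the conjectured ones. The third is smaller than conjectured, and the conjecture fails for every $m=3t+2\ge8$. The lower bound extends the method of signatures and free edges of Feige and Ferster.

## 1 Introduction

The subject of this paper is the subgraph query problem of Conlon, Fox, Grinshpun and He [3]. An algorithm explores a random graph on an infinite vertex set, in which each pair is an edge independently with probability $p$. A query names a pair, and the answer is positive if that pair is an edge. Each query may depend on all earlier answers, and computation is free.

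**Definition 1.1.** $f(K_m,p)$ is the least $N$ for which some algorithm with at most $N$ queries finds, with probability at least $\frac12$, a set of $m$ vertices all of whose pairs were queried and answered positively.

Throughout, $m$ is fixed, $p\to0$, $b=1/p$ and $t=\lfloor m/3\rfloor$. The problem is to find the exponent of $b$ in $f(K_m,p)$.

### 1.1 Previous results

The following bounds were proved in [3].

1. For $m=3,4,5$, the order of $f(K_m,p)$ is $b^{3/2}$, $b^2$, $b^{8/3}$, respectively.
2. For every $m$, $f(K_m,p)=\Omega_m(b^{(2-\sqrt2)m-O(1)})$.
3. For every $m\ge4$, $f(K_m,p)=O_m(b^{2m/3-c_m})$. Here $c_m$ is $\frac{m}{2m-3}$, $\frac23$ or $\frac{2m+8}{6m-3}$ for $m\equiv0,1,2\pmod 3$, respectively.

Conjecture 9 of [3] asserts that $f(K_m,p)=2^{o(m)}b^{2m/3-c_m}$ for every $m\ge4$. To our knowledge, the exponent has not been determined for any $m\ge6$.

## 2 Our Results

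Define $x_m$ by the following table.

| $m$ | $3t$ | $3t+1$ | $3t+2$ |
|---|---|---|---|
| Conjectured exponent $\frac{2m}3-c_m$ | $2t-\frac{t}{2t-1}$ | $2t$ | $2t+1-\frac1{2t+1}$ |
| $x_m$ | $2t-\frac{t}{2t-1}$ | $2t$ | $2t+1-\frac1{2t}$ |

**Theorem 2.1.** For every $m\ge6$, $f(K_m,p)=O_m(b^{x_m})$.

This is new for $m=3t+2$, where it refutes the conjecture. For example, $b^{19/4}$ queries suffice for $K_8$, up to a constant factor, while the conjectured exponent is $24/5$. Our main result is the matching lower bound.

**Theorem 2.2.** There is an $m_0$ such that for every $m\ge m_0$,
$$f(K_m,p)=b^{x_m+o(1)}.$$

The lower bound for $6\le m<m_0$ remains open, as does the removal of the factor $b^{o(1)}$.

The problem arose from the online Ramsey game, in which Builder draws edges until Painter has created a red $K_m$ or a blue $K_n$. Suppose that Painter colors each edge red independently with probability $p$. Let $\tilde r(m,n;p)$ be the number of turns Builder needs to win with probability at least $\frac12$, and let $\tilde r_{\rm rand}(m,n)=\max_p\tilde r(m,n;p)$. Appendix B derives the following.

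**Corollary 2.3.** For fixed $m\ge m_0$ and $n\to\infty$, $\tilde r_{\rm rand}(m,n)=n^{x_m+o(1)}$.

The proof of Theorem 2.2 starts from the method of Feige and Ferster [5]. They fix a *signature* of the returned clique, count the candidates that have this signature, and charge each candidate for the edges queried after it was chosen. Edges queried earlier are *free*.

Our signature records, at every stage, the number of candidates for each part of the clique given each other part. With this information most free edges can be charged as well. The exceptions come from a *kernel* of vertices that the other vertices essentially determine. Comparing the possible sizes of the kernel gives $x_m$.

## 3 Related Work

Ferber, Krivelevich, Sudakov and Vieira [7] studied the number of queries needed to find long paths in random graphs. Alweiss, Ben Hamida, He and Moreira [1] bounded the query cost of fixed graphs in terms of their degeneracy.

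Feige, Gamarnik, Neeman, Rácz and Tetali [6] asked for the largest clique that can be found in $G(n,\frac12)$ with $n^\delta$ queries. Feige and Ferster [5] solved the two-round case for $1\le\delta\le\frac65$, and Csóka and Pongrácz [4] extended their method to more rounds. The lower bounds in [1, 3, 4, 5] rest on matchings of queried edges, as does the classical lower bound in recent work of Xin [11].

We borrow three further ideas. The deletion lemma in Appendix A is due to Rödl and Ruciński [10] (see also [8]). The splitting argument in Lemma 4.2 is the one behind the symmetry of information for Kolmogorov complexity [12], and Marx [9] uses similar splitting to obtain submodular functions from counts of partial solutions. Our choice of a kernel resembles the extraction of a spread link in [2].

## 4 Preliminaries

Put $a=\lfloor(m+1)/3\rfloor$ and $s=m-a$. In all three cases of the table,
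$$(s-1)x_m=\binom s2+(s-2)a,\qquad x_m\le2a,\qquad x_m\le\frac{2m}3.\tag{1}$$

### 4.1 The algorithm: upper bound

The algorithm has the same outline as the one in [3]. The conjectured exponent is what it gives if at most $b$ neighborhoods are explored in Step 3. We allow more, and let them overlap.

Put $y=x_m-a$ and $r=2a-x_m$. For $m\ge6$ we have $y\ge1$ and $0\le r\le\frac54$. Moreover,
$$r+2y=x_m,\qquad r+sy=\binom s2 .$$
Let $C$ be a large constant depending on $m$.

**Step 1.** Start with $\lceil4Cb^{x_m}\rceil$ vertices. Repeat $a-1$ times: remove a vertex, query it against the remaining ones, and keep only its neighbors. The removed vertices form a clique, and with high probability at least $3Cb^{y+1}$ common neighbors remain.

**Step 2.** Among these, choose disjoint sets $R,W$ with $|R|=\lceil b^r\rceil$ and $|W|=\lceil Cb^{y+1}\rceil$. Query all pairs in $R\times W$.

**Step 3.** For every vertex of $R$, query all pairs of its neighbors in $W$.

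*Proof of Theorem 2.1.* With high probability all neighborhoods in Step 3 have size at most $2Cb^y$. The number of queries is then $O(b^{x_m}+b^{r+y+1}+b^{r+2y})=O(b^{x_m})$.

The algorithm succeeds if some clique has one vertex in $R$ and $s$ vertices in $W$. The pairs inside $R\cup W$ are untouched by Step 1. For $1\le j\le s$, the expected number of cliques with $j$ vertices in $W$ has order

- $C^jb^{\,r+jy-\binom j2}$ if the clique also has one vertex in $R$;
- $C^jb^{\,j(y+1)-\binom j2}$ if it has none.

Both exponents are concave in $j$ and nonnegative at $j=0$ and $j=s$. So all these expectations are $\Omega_m(C)$. By the second moment method, the required clique exists with probability $1-O_m(1/C)$. ∎

### 4.2 Signatures

From now on we assume that the lower bound in Theorem 2.2 fails for some large $m$, and seek a contradiction. There is then a number $x\in(x_m-1,x_m)$, and a sequence $p\to0$, along which some deterministic algorithm finds $K_m$ with at most $b^x$ queries and probability at least $\frac12$.

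Naming vertices in order of first use, we may assume that it runs on $G\sim G(n,p)$ with $n=2\lceil b^x\rceil$. A random partition of the vertices into $m$ classes separates a given $m$-set with constant probability. Passing to a subsequence, we can therefore fix classes $V_1,\dots,V_m$ and an order $e_1,\dots,e_M$ of the $M=\binom m2$ pairs in $[m]$ with the following property. With probability $\Omega_m(1)$, the algorithm returns a clique $X\in V_1\times\dots\times V_m$ whose edges were queried in this order. We call this event *success*.

*Stage* $\tau$ is the moment just after the $\tau$-th edge of $X$ is answered, and stage $0$ is the start. At stage $\tau$ the pairs in $H_\tau=\{e_1,\dots,e_\tau\}$ are *free*, and the other pairs in $[m]$ are *missing*. Adjacency between elements of $[m]$ refers to $H_\tau$. Let $\bar e_\tau(A)$ count the missing pairs inside $A$, and let $\bar e_\tau(v,A)$ count those between $v$ and $A$. We write $V_A=\prod_{v\in A}V_v$, and abbreviate unions, as in $Avk=A\cup\{v,k\}$.

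Let $Z\subseteq A\subseteq[m]$. A *list of type* $(A\mid Z)$ maintains, for each $z\in V_Z$, a set $L(z)\subseteq V_A$ of extensions of $z$. These sets only grow, and at every moment they are determined by the answers received so far. The list has *exponent* $\alpha$ if all these sets always have size at most $b^{\alpha+o(1)}$. It *captures at stage* $\tau$ if $X_A\in L(X_Z)$ at that stage.

**Definition 4.1.** A *signature* is an array of numbers $h_\tau(A\mid Z)\in[0,mx]$, indexed by $0\le\tau\le M$ and $Z\subseteq A\subseteq[m]$, with the following property. Along some subsequence there are lists of these types and exponents such that, with probability $b^{-o(1)}$, success occurs and every list captures at its stage.

The array with all entries $mx$ is a signature, and a diagonal argument shows that the set of signatures is closed. Fix a signature with minimum sum of entries, together with its subsequence, its lists and its event $\mathcal E$.

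We use minimality as follows. Suppose that, along a further subsequence, a new list of type $(A\mid Z)$ and exponent $\alpha$ captures at stage $\tau$ on a part of $\mathcal E$ of probability $b^{-o(1)}$. Then $h_\tau(A\mid Z)\le\alpha$. The size bound on the new list may fail with probability $b^{-\Omega(1)}$, since we can truncate the list and discard that event.

Write $h_\tau(A)=h_\tau(A\mid\emptyset)$. We omit the stage when it is clear.

**Lemma 4.2.**

(a) $h_\tau(A\mid Z)=h_\tau(A)-h_\tau(Z)$. The function $h_\tau$ is monotone and submodular, with $h_\tau(\emptyset)=0$.

(b) $h_\tau(A\mid Z)$ is nonincreasing in $\tau$.

(c) $h_\tau(v)\le x$ for every $v$, and $h_\tau(e)\le x-1$ for every $e\in H_\tau$.

*Proof.* Composing two lists gives $h(A)\le h(Z)+h(A\mid Z)$.

For the converse, let $L$ be the list of type $(A\mid\emptyset)$ for stage $\tau$. Count the members of $L$ that extend $X_Z$ at that stage. There is a power of two $\Delta$ such that this count lies in $[\Delta,2\Delta)$ on an $\Omega(1/\log b)$ fraction of $\mathcal E$. Pass to a subsequence on which $\log_b\Delta\to\alpha$.

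Listing, for each $z$, the first $2\Delta$ extensions of $z$ that enter $L$ gives $h(A\mid Z)\le\alpha$. Listing those $z$ that have acquired $\Delta$ extensions gives $h(Z)\le h(A)-\alpha$. This proves the identity.

Monotonicity follows because the entries are nonnegative. For $Z\subseteq Z'$, ignoring the coordinates in $Z'\setminus Z$ gives $h(A\cup Z'\mid Z')\le h(A\cup Z\mid Z)$, which is submodularity.

Part (b) holds because lists only grow. For (c), list all vertices, or all positively answered pairs. The latter number at most $2b^{x-1}$, except with exponentially small probability. ∎

For arbitrary $A,Z$ we now write $h(A\mid Z)=h(A\cup Z)-h(Z)$. The *closure* of $Z$ is $\operatorname{cl}(Z)=\{v:h(v\mid Z)=0\}$, and $Z$ is *closed* if it equals its closure. By submodularity, $\operatorname{cl}(Z)$ is closed and has the same value of $h$ as $Z$.

### 4.3 Paying for missing edges

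Define
$$\phi_\tau(A)=h_\tau(A)-\bar e_\tau(A),\qquad \phi_\tau(A\mid Z)=\phi_\tau(A\cup Z)-\phi_\tau(Z).$$
The quantity $\phi_\tau(A)$ plays the role of the exponent of the expected number of feasible sets in [5]. Note that $\phi(A\mid Z)\le h(A\mid Z)$. Also define the concave function
$$\psi(u)=u(m-x)-\binom{u+1}2 .$$

**Lemma 4.3.**

(a) $\phi_\tau(A)$ is nonincreasing in $\tau$ and nonnegative.

(b) If $\sigma\le\tau$ and $h_\tau(v\mid Z)>0$ for all $v\in A\setminus Z$, then $\phi_\tau(A\mid Z)\le\phi_\sigma(A\mid Z)$.

(c) If $Z$ is closed, then $\phi(Z)\ge\psi(m-|Z|)$.

(d) Let $v\notin Z$. If $h(v\mid Z)>0$, then $\phi(v\mid Z)\le x-|Z|$. Otherwise $\phi(v\mid Z)=-\bar e(v,Z)$.

*Proof.* Suppose that $e=e_\tau\not\subseteq Z$, and put $\alpha=h_{\tau-1}(e\mid Z)$. Let $L$ be the list of type $(Z\cup e\mid Z)$ for stage $\tau-1$. Let $L'(z)$ consist of those members of $L(z)$ whose pair in position $e$ is queried while they are on the list, and is answered positively. On $\mathcal E$, the list $L'$ captures at stage $\tau$.

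Distinct members of $L(z)$ have distinct pairs. So $|L'(z)|$ is stochastically dominated by a binomial variable with $b^{\alpha+o(1)}$ trials and probability $p$. The Chernoff bound and a union bound over $z$ give
$$h_\tau(e\mid Z)\le\max\{\alpha-1,0\}.$$
If $Z=\emptyset$ then $\alpha\ge1$, since otherwise $L'$ would be empty with probability $1-b^{-\Omega(1)}$.

Thus $h_\tau(e\mid Z)\le\alpha-1$ whenever $Z=\emptyset$ or $h_\tau(e\mid Z)>0$. In either case, if $e\subseteq A\cup Z$, Lemma 4.2 gives
$$h_\tau(A\mid Z)=h_\tau(e\mid Z)+h_\tau(A\mid Z\cup e)\le h_{\tau-1}(A\mid Z)-1 .$$
This decrease offsets the loss of one missing pair. At the other stages the relevant number of missing pairs is unchanged. The hypothesis of (b) also holds at all earlier stages, by Lemma 4.2(b). This proves (b) and the monotonicity in (a). Nonnegativity follows from $\phi_M=h_M$.

Finally, take $\sigma=0$ in (b), and put $u=|A\setminus Z|$. We get $\phi_\tau(A\mid Z)\le u(x-|Z|)-\binom u2$. The case $u=1$ gives (d). For $A=[m]$ the right side equals $-\psi(u)$, which gives (c) because $\phi([m])\ge0$. ∎

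### 4.4 Paying for free edges

The next two lemmas hold at every stage. They use properties of $G$ that hold for all lists simultaneously, and they are proved in Appendix A.

**Lemma 4.4.** Let $Y\subseteq B$ and $h(v\mid B)>0$. Put $B'=B\cap\operatorname{cl}(Yv)$. Then
$$\phi(v\mid B)\le\phi(v\mid Y)-h(B'\mid Y)-|B\setminus B'| .$$

**Lemma 4.5.** Let $Z\subseteq A$. Suppose that $h(L\mid Z)\ge|L|$ whenever $v\in A\setminus Z$ and $L\subseteq(A\cap\operatorname{cl}(Zv))\setminus Zv$. Then
$$\phi(A\mid Z)\le\sum_{v\in A\setminus Z}\phi(v\mid Z)-\binom{|A\setminus Z|}2 .$$

In Lemma 4.5 every pair in $A\setminus Z$ is charged, whether free or missing. To meet its hypothesis we enlarge $Z$.

**Definition 4.6.** A *kernel over* $Z$ is a set $B\supseteq Z$ that maximizes $|B|-h(B)$ among supersets of $Z$, and is inclusion-maximal among the maximizers.

**Lemma 4.7.** A kernel $B$ over $Z$ is closed and satisfies $h(B\mid Z)\le|B\setminus Z|$. Moreover:

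(a) $0\le\phi([m])\le\phi(B)+\sum_{k\notin B}\phi(k\mid B)-\binom{m-|B|}2$.

(b) $\phi(k\mid B)\le\phi(k\mid Z)-h(B\mid Z)$ for $k\notin B$.

(c) $\phi(k\mid A)\le\phi(k\mid B)-|A\setminus B|$ if $A\supseteq B$ is closed and $k\notin A$.

*Proof.* The definition gives two inequalities:

- $h(B\mid B')\le|B\setminus B'|$ for $Z\subseteq B'\subseteq B$;
- $h(L\mid B)>|L|$ for nonempty $L$ disjoint from $B$.

The first gives the bound on $h(B\mid Z)$ and, with Lemma 4.4 for $Y=Z$, gives (b). The second shows that $B$ is closed. It gives (a) by Lemma 4.5, and (c) by Lemma 4.4 applied to the pair $B\subseteq A$. ∎

## 5 Lower Bounds

In this section $m$ is sufficiently large, and the constants in $O(\cdot)$ are absolute.

### 5.1 Tight bound for $m=3t$ and $m=3t+1$

We work at the stage $\tau_1=M-20m$, when exactly $20m$ pairs are missing.

**Lemma 5.1.** At stage $\tau_1$, every closed set $A$ with $h(A)\le4m$ has $|A|<m/3+17$.

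*Proof.* Put $u=m-|A|$. By Lemma 4.3(c), $\bar e(A)+\psi(u)\le4m$. Since $x\le2m/3$, we have $\psi(u)\ge\frac u2(\frac{2m}3-1-u)$.

If $u\le15$, then $\bar e(A)\ge20m-um\ge5m$ and $\psi(u)\ge0$. If $16\le u\le\frac{2m}3-17$, then $\psi(u)\ge8(\frac{2m}3-17)>4m$. Both cases are impossible. ∎

Call a vertex of $[m]$ *regular* if it lies in at most $\sqrt m$ missing pairs. Let $i$ be a regular vertex with $h(i)$ maximum, and let $B$ be a kernel over $\{i\}$. Write
$$d=|B|,\qquad u=m-d,\qquad\gamma=h(B),\qquad z_k=\phi(k\mid B)\quad(k\notin B).$$
As $\gamma\le x+m$, Lemma 5.1 gives $d<m/3+17$. Call $k\notin B$ *typical* if it is regular and adjacent to $i$. All but at most $41\sqrt m$ vertices outside $B$ are typical.

By Lemma 4.3(d), every $k\notin B$ satisfies
$$z_k\le x-d.\tag{2}$$
For typical $k$, Lemma 4.7(b) gives $z_k\le h(ik)-\gamma$, and so
$$\gamma+z_k\le x-1.\tag{3}$$
Let $\rho=\min_{B'\subseteq B}\big(h(B')+|B\setminus B'|\big)$, so that $\rho\ge\min\{1,\gamma\}$. Lemma 4.4 with $Y=\emptyset$ gives, for typical $k$,
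$$z_k\le h(k)-\rho\le h(i)-\rho\le\gamma-\rho.\tag{4}$$
If $\gamma<1$, then $z_k\le0$. Otherwise we average (3) and (4). In both cases,
$$z_k\le x/2-1\qquad\text{for typical }k.\tag{5}$$

**Lemma 5.2.** We have $m=3t+2$, $d=a=t+1$ and $\phi_{\tau_1}([m])=O(\sqrt m)$.

*Proof.* We use Lemma 4.7(a) with $\phi(B)\le\gamma$, and apply (3) to one typical vertex.

Suppose first that $d\ge a+1$. Applying (2) to the other vertices gives
$$0\le x-1+(u-1)(x-d)-\binom u2=x-1-\psi(u-1).$$
Here $3\le u-1\le s-2$. But $\psi(3)\ge m-6>x-1$, and (1) gives
$$\psi(s-2)-(x-1)=(s-1)(x_m-x)>0 .$$
By concavity $\psi(u-1)>x-1$, a contradiction.

So $d=a-l$ and $u=s+l$ for some $l\ge0$. Apply (5) to the other typical vertices, and (2) to the rest. Since $x\le2a$, the bound (2) exceeds $x/2-1$ by at most $l+1$. Hence
$$\begin{aligned}0\le\phi([m])&\le x-1+(u-1)\Big(\frac x2-1\Big)-\binom u2+41\sqrt m\,(l+1)\\&=\frac{u+1}2\,(x-s-l)+41\sqrt m\,(l+1).\end{aligned}\tag{6}$$

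The value of $x_m-s$ is $-\frac t{2t-1}$, $-1$ or $-\frac1{2t}$ in the three cases. Thus $x-s-l\le-(l+1)/2$ unless $m=3t+2$ and $l=0$, and this makes (6) negative. In the remaining case, (6) is at most $41\sqrt m$. ∎

This proves Theorem 2.2 for $m=3t$ and $m=3t+1$.

### 5.2 Tight bound for $m=3t+2$

Now $m=3t+2$ and $2t-1<x<2t+1-\frac1{2t}$. The bound (6) is inconclusive because of the few vertices that are not typical. However, it is nearly tight, and this lets us follow the signature to later stages.

#### 5.2.1 The signature after stage $\tau_1$

Put $D=B\setminus\{i\}$ and $U=[m]\setminus D$. Then $|D|=t$ and $|U|=2t+2$.

**Lemma 5.3.** At stage $\tau_1$, and hence at all later stages, $h(D)<1$ and $h(i)\le t+1$.

*Proof.* Some typical $k$ has $z_k>x/2-1.1$. Otherwise the right side of (6) could be lowered by $\Omega(m)$, making it negative.

For this $k$, (3) gives $h(i)\le\gamma<x/2+0.1$. Then (4) gives $\rho<1.2$ and $h(i)>x/2-1.1$. The set $B'$ attaining $\rho$ therefore omits $i$, and it omits no other vertex. So $B'=D$ and $h(D)<0.2$. ∎

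**Lemma 5.4.** If $\sigma\ge\tau_1$ and $Z\supseteq D$ is closed at stage $\sigma$, then
$$\phi_\sigma(Z)\ge t\cdot\min\{|Z\setminus D|,\ m-|Z|,\ 3\}-O(\sqrt m).$$

*Proof.* Put $q=|Z\setminus D|$ and $v=m-|Z|$, so that $q+v=2t+2$. If $q\ge4$, then $m-x\ge t+1$ and Lemma 4.3(c) give
$$\phi_\sigma(Z)\ge\psi(v)\ge\frac{v(q-1)}2\ge t\min\{v,3\}-O(1).$$

Now let $q\le3$, and work first at stage $\tau_1$. Let $A$ be a kernel over $Zi$, and note that $Zi\supseteq B$. Since $h(A)\le\gamma+3x+m\le4m$, Lemma 5.1 gives $c:=|A\setminus B|\le17$.

For $k\notin A$, Lemma 4.7(c) gives $\phi(k\mid A)\le z_k-c$. Apply Lemma 4.7(a) to $A$, using (5) for typical vertices and $z_k\le x-a\le x/2$ for the others. With $u'=2t+1-c$, we get
$$\phi(A)\ge\binom{u'}2-u'\Big(\frac x2-1-c\Big)-O(\sqrt m)\ge(c+1)t-O(\sqrt m).$$
We have $\phi(A)\le\phi(Zi)+17$ and $c+1\ge|Zi\setminus D|$. If $i\notin Z$, then also $\phi(Zi)\le\phi(Z)+t+1$. In either case $\phi_{\tau_1}(Z)\ge qt-O(\sqrt m)$.

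Finally, Lemmas 4.3 and 5.2 give
$$\phi_\sigma(Z)\ge-\phi_\sigma([m]\mid Z)\ge-\phi_{\tau_1}([m]\mid Z)\ge\phi_{\tau_1}(Z)-O(\sqrt m).\qquad∎$$

To measure how much remains to be queried, define
$$\beta_\sigma(Z)=\min_{A\supseteq Z}\big(\bar e_\sigma(A)+t(m-|A|)\big).$$

**Lemma 5.5.** Let $\sigma\ge\tau_1$, let $v,k\in U$ be distinct, and suppose that $\beta_\sigma(Dvk)\ge2.4t$. The following hold at stage $\sigma$.

(a) If $h(Dvk)\le2.1t$, then $Dvk$ is closed.

(b) If $v$ and $k$ are adjacent, then $Dvk$ is closed, $h(v\mid D)\le t+O(\sqrt m)$, and $\phi(Dvk)\le x-1$.

*Proof.* (a) Otherwise $A=\operatorname{cl}(Dvk)$ has $|A\setminus D|\ge3$. Lemma 5.4 then gives
$$\bar e(A)+t\min\{m-|A|,3\}\le2.1t+O(\sqrt m),$$
contrary to the assumption on $\beta_\sigma$.

(b) We have $h(Dvk)\le h(D)+x-1<2t+1$, so (a) applies. Lemma 5.4 gives $\phi(Dvk)\ge2t-O(\sqrt m)$, and hence $\bar e(Dvk)=O(\sqrt m)$. By Lemma 4.3(d),
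$$h(v\mid D)\le x-t+\bar e(v,D)\le t+O(\sqrt m).$$

If $h(k\mid D)=0$, then $\phi(Dvk)\le\phi(Dv)\le1+x-t\le x-1$. Otherwise apply Lemma 4.4 to $k$ and the pair $\emptyset\subseteq D$. Since $h(D)<1$, it gives $\phi(k\mid D)\le h(k)-h(D)$. Therefore
$$\phi(Dvk)\le\phi(Dk)+h(v\mid k)\le h(k)+h(v\mid k)=h(vk)\le x-1.\qquad∎$$

#### 5.2.2 Vertices with many free edges

The number $\beta_\sigma(\emptyset)$ is at least $3t$ at stage $\tau_1$ and is zero at stage $M$. It drops by at most one per stage. Choose $\tau_2\ge\tau_1$ with $\beta_{\tau_2}(\emptyset)=\lceil5t/2\rceil$. The set attaining this minimum omits at most two vertices, so at most $3m$ pairs are missing at stage $\tau_2$.

Call $v\in U$ *late* if it has fewer than $t/2$ neighbors in $U$ at stage $\tau_2$. A late vertex lies in at least $3t/2$ missing pairs. There are at most two late vertices. Indeed, given three of them and a set $A$ with $|A|\ge m-2$, each would make a separate contribution of at least $t$ to $\bar e(A)+t(m-|A|)$. This would give $\beta_{\tau_2}(\emptyset)\ge3t$.

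Let $S$ be the set of vertices of $U$ that are not late. Define
$$g(q)=\frac{qx}2-\binom q2 .$$

**Lemma 5.6.** At stage $\tau_2$ we have $\phi(D\cup S)\le g(|S|)$. For every $k_0\in S$ we also have $\phi(S\mid Dk_0)\le g(|S|)-x/2$.

The proof uses the following fact, which is proved immediately afterwards. Write $\eta^+=\max\{\eta,0\}$.

**Lemma 5.7.** Let $S'$ be $S$, or $S$ with one vertex removed. For any real numbers $(\eta_k)_{k\in S'}$ there is a $v\in S'$ such that, at stage $\tau_2$,
$$\sum_{k\in S'}\eta_k\le\sum_{k\in S',\,k\sim v}(\eta_v+\eta_k)^+ .$$

*Proof of Lemma 5.6.* Every $v\in S$ has a neighbor in $U$, so $h(v\mid D)\le t+O(\sqrt m)$ by Lemma 5.5(b). By Lemma 5.5(a), $Dvk$ is then closed for all distinct $v,k\in S$, adjacent or not. Since $\operatorname{cl}(Dv)\subseteq Dvk$ for every such $k$, the set $Dv$ is closed too.

Put $r=\phi(D)\ge0$ and $\eta_k=\phi(k\mid D)-(x-r)/2$. Fix $v\in S$. For $k\in S\setminus\{v\}$, Lemma 4.4 with $Y=D$ gives
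$$\phi(k\mid Dv)\le\phi(k\mid D)-1 .$$
If $k\sim v$, then Lemma 5.5(b) also gives
$$\phi(k\mid Dv)\le x-1-\phi(Dv)=\phi(k\mid D)-1-(\eta_v+\eta_k).$$

Lemma 4.5 applies to $Dv\subseteq D\cup S$, since every set $L$ in its hypothesis is empty. Substituting the last two bounds, we obtain
$$\phi(D\cup S)\le r+|S|\,\frac{x-r}2-\binom{|S|}2+\sum_{k\in S}\eta_k-\sum_{k\in S,\,k\sim v}(\eta_v+\eta_k)^+ .$$

Choose $v$ by Lemma 5.7 with $S'=S$. The last two terms then sum to at most zero, which gives the first claim.

With $S'=S\setminus\{k_0\}$ they sum to at most $\eta_{k_0}$. Subtracting $\phi(Dk_0)=r+(x-r)/2+\eta_{k_0}$ gives the second claim. ∎

*Proof of Lemma 5.7.* We may assume that $\mu=\max_k\eta_k$ is positive. It suffices to find $v$ with
$$\deg(v)\,\eta_v\ge\sum_{k\not\sim v}\eta_k^+,$$
where degrees and sums are taken in $S'$ and the sum includes $k=v$.

All degrees are at least $t/2-3$. All but at most $6\sqrt m$ vertices lie in at most $\sqrt m$ missing pairs. If one of the vertices with at most $\sqrt m$ missing pairs has $\eta_v\ge\mu/10$, choose it. The left side is then at least $t\mu/10$, and the right side is at most $(\sqrt m+1)\mu$.

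Otherwise choose $v$ with $\eta_v=\mu$. The left side is at least $(t/2-3)\mu$, and the right side is at most $\big(6\sqrt m+\frac{2t+2}{10}\big)\mu$. ∎

#### 5.2.3 Late vertices

We finish the proof of Theorem 2.2 by finding a stage at which $\phi([m])<0$. This contradicts Lemma 4.3(a).

**No late vertex.** Lemma 5.6 gives $\phi_{\tau_2}([m])\le g(2t+2)=(t+1)(x-2t-1)<0$.

**One late vertex.** Call it $w$. At stage $\tau_2$ we have
$$\phi([m]\setminus\{w\})\le g(2t+1),\qquad w\text{ lies in at least }3t/2\text{ missing pairs}.\tag{7}$$
At any stage at which (7) holds, Lemma 4.3(d) gives
$$\phi([m])\le g(2t+1)+\max\{x-m+1,\,-3t/2\}=g(2t+1)+x-m+1 .$$
The last expression increases with $x$, and at $x=2t+1-\frac1{2t}$ it equals $-\frac3{4t}$. So $\phi([m])<0$.

**Two late vertices.** Here $|S|=2t$. Let $\sigma\ge\tau_2$ be the first stage at which some late vertex $v$ has a neighbor $k\in S$, and let $w$ be the other late vertex. We show that (7) holds at stage $\sigma$.

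At this stage each of $v,w$ still has at least $3t/2$ missing pairs to $S$. In any $A\supseteq Dvk$ with $|A|\ge m-2$, the vertex $v$ contributes at least $3t/2-2$ missing pairs. The vertex $w$ contributes at least $t$ more to $\bar e(A)+t(m-|A|)$, whether or not it lies in $A$. Thus $\beta_\sigma(Dvk)\ge2.4t$. By Lemma 5.5(b), $Dvk$ is closed and $\phi_\sigma(Dvk)\le x-1$.

Suppose that $h_\sigma(v\mid D\cup S)=0$. Then Lemmas 4.3 and 5.6 give
$$\phi_\sigma(D\cup Sv)\le g(2t)-3t/2\le g(2t+1).$$

Suppose instead that $h_\sigma(v\mid D\cup S)>0$. Since $Dvk$ is closed, Lemma 4.4 with $Y=Dk$ gives
$$\phi_\sigma(v\mid D\cup S)\le\phi_\sigma(v\mid Dk)-(2t-1).$$
No vertex of $S\setminus\{k\}$ lies in $\operatorname{cl}(Dk)$ at stage $\sigma$. So Lemmas 4.3(b) and 5.6 give
$$\phi_\sigma(S\mid Dk)\le\phi_{\tau_2}(S\mid Dk)\le g(2t)-x/2 .$$
Adding $\phi_\sigma(Dk)$ to these two inequalities yields
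$$\phi_\sigma(D\cup Sv)\le\phi_\sigma(Dvk)+g(2t)-\frac x2-(2t-1)\le g(2t)+\frac x2-2t=g(2t+1).$$

In both cases (7) holds. This completes the proof of Theorem 2.2. ∎

## Appendix A: Proofs of Lemmas 4.4 and 4.5

**Lemma A.1 (deletion lemma).** Let $\mathcal T$ be a fixed indexed family of nonempty sets of pairs. Let $\mu>0$ bound the expected number of members contained in $G$. Let $\lambda>1$ and let $q$ be a positive integer. With probability at least $1-\lambda^{-q}$, one can delete the edges of fewer than $q$ members so that at most $\lambda\mu$ members remain in $G$.

*Proof.* If this is impossible, greedy selection produces more than $(\lambda\mu)^q$ sequences of $q$ pairwise disjoint members contained in $G$. By independence, the expected number of such sequences is at most $\mu^q$. Apply Markov's inequality. ∎

Fix a stage $\tau$ and sets $Z\subseteq A$. Call $y\in V_A$ *admissible* once both of the following hold:

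- its pairs in positions $H_\tau$ have been answered positively;
- for all $Y\subseteq Y'\subseteq A$, the tuple $y_{Y'}$ has entered the stage-$\tau$ list of type $(Y'\mid Y)$ at $y_Y$.

The admissible extensions of each $z\in V_Z$ form a list that captures at stage $\tau$ on $\mathcal E$. Hence any bound on their final number, valid for all $z$ with probability $1-b^{-\Omega(1)}$, bounds $h(A\mid Z)$.

We will use the following observation. Let $j,v\in A\setminus Z$, and let $E$ be any set of at most $b^{\theta+o(1)}$ pairs, possibly depending on $z$ and $G$. The number of admissible extensions of $z$ with $y_jy_v\in E$ is at most
$$b^{\,\theta+h(A\mid Zjv)+o(1)}=b^{\,h(A\mid Z)+\theta-h(jv\mid Z)+o(1)}.\tag{8}$$
If $\theta<h(jv\mid Z)$, this exponent is strictly less than $h(A\mid Z)$. The bound on the remaining admissible extensions must then have exponent at least $h(A\mid Z)$.

*Proof of Lemma 4.4.* Let $J$ be the set of neighbors of $v$ in $B\setminus B'$. Put $w=h(v\mid B')=h(v\mid Y)-h(B'\mid Y)$. It suffices to prove
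$$h(v\mid B)\le w-|J|.\tag{9}$$
The lemma follows by subtracting $\bar e(v,B)$, which is at least $\bar e(v,Y)+|B\setminus B'|-|J|$. If $J$ is empty, (9) is submodularity. So assume that $J\neq\emptyset$.

For a nonempty $P\subseteq V_v$, put $\ell=\lceil4e|P|p^{|J|}+m\log_2n\rceil$. A *fan* consists of all pairs between some $y\in V_J$ and some $\ell$-subset of $P$. The expected number of fans in $G$ is at most
$$n^m\big(e|P|p^{|J|}/\ell\big)^\ell\le2^{-\ell}.$$

Apply Lemma A.1 with $\mu=2^{-\ell}$, $\lambda=2^{\ell-1}$ and $q=\lceil2|P|\log_2n/(\ell-1)\rceil$. Except with probability $n^{-2|P|}$, there is a set $E_P$ of at most $4m|P|\log_2n$ edges whose deletion destroys all fans. Summing over $P$, this holds for every $P$ with probability $1-O(1/n)$.

Now count admissible extensions of $z\in V_{B'}$ to $Bv$. Let $P$ be the final list of values for coordinate $v$ given $z$, so that $|P|\le b^{w+o(1)}$. Every $j\in J$ lies outside $\operatorname{cl}(B'v)=\operatorname{cl}(Yv)$, and so $h(jv\mid B')>w$. By (8), we may ignore extensions with $y_jy_v\in E_P$ for some $j\in J$.

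For the others, there are at most $b^{h(B\mid B')+o(1)}$ choices of $y_B$, and then fewer than $\ell$ choices of $y_v$. Therefore
$$h(Bv\mid B')\le h(B\mid B')+\max\{w-|J|,0\}.$$
Since $h(v\mid B)>0$, this gives (9). ∎

*Proof of Lemma 4.5.* Order $A\setminus Z$ as $v_1,\dots,v_u$ so that $w_i=h(v_i\mid Z)$ is nondecreasing. Let $L_i$ be the set of earlier vertices in $\operatorname{cl}(Zv_i)$. Let $J_i$ be the set of earlier neighbors of $v_i$ outside $L_i$. Put $w_i'=h(v_i\mid Z\cup L_i)$. We prove
$$h(A\mid Z)\le\sum_i(w_i'-|J_i|).\tag{10}$$

This suffices. By hypothesis, $w_i'=w_i-h(L_i\mid Z)\le w_i-|L_i|$. So the right side of (10) is at most $\sum_iw_i$ minus the number of free pairs in $A\setminus Z$. Subtracting the missing pairs of $A$ that are not inside $Z$ gives the lemma.

Fix a small $\epsilon>0$. Consider arbitrary sets $R_i\subseteq V_{L_iv_i}$ such that $|R_i|\le b^{w_i+\epsilon}$, and each element of $V_{L_i}$ has at most $b^{w_i'+\epsilon}$ extensions in $R_i$. We define families $\mathcal K_i$ of tuples indexed by $v_1,\dots,v_i$, starting with the family $\mathcal K_0$ that contains only the empty tuple.

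Let $\mathcal T_i$ consist of those extensions $y$ of members of $\mathcal K_{i-1}$ whose restriction to $L_iv_i$ lies in $R_i$. Then $|\mathcal T_i|\le b^{w_i'+\epsilon}|\mathcal K_{i-1}|$. Associate with $y$ the pairs $y_jy_{v_i}$ for $j\in J_i$.

The family $\mathcal T_i$ depends only on $R_1,\dots,R_i$ and on the edges among the earlier classes. The associated pairs all meet $V_{v_i}$, so they are independent of it. Apply Lemma A.1 conditionally, with $\lambda=2$ and $q_i=\lceil b^{w_i+2\epsilon}\rceil$. Except with probability $2^{-q_i}$, there is a set $E_i$ of at most $mq_i$ edges such that at most $2p^{|J_i|}|\mathcal T_i|$ members of $\mathcal T_i$ have all their associated pairs in $G\setminus E_i$.

Choose the lexicographically first such $E_i$, and let $\mathcal K_i$ consist of those members. If $J_i$ or $\mathcal T_i$ is empty, take $E_i=\emptyset$. If no suitable $E_i$ exists, declare failure and put $\mathcal K_i=\emptyset$.

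Because the $w_i$ are nondecreasing, there are only $\exp(O_m(b^{w_i+\epsilon}\log b))$ choices of $R_1,\dots,R_i$. By a union bound, with probability $1-b^{-\Omega(1)}$ there is no failure for any choice. In that case we always have
$$|\mathcal K_u|\le2^u\,b^{\sum_i(w_i'-|J_i|)+u\epsilon}.$$

Given $z\in V_Z$, let $R_i$ be the projection of the final set of admissible extensions of $z$ onto $L_iv_i$. These sets satisfy the size conditions, because $h(L_iv_i\mid Z)=w_i$. An admissible extension whose restriction is not in $\mathcal K_u$ has $y_jy_{v_i}\in E_i$ for some $i$ and some $j\in J_i$.

For such $j$ we have $h(jv_i\mid Z)>w_i$, and hence $h(jv_i\mid Z)>w_i+2\epsilon$ when $\epsilon$ is small. By (8), these extensions may be ignored. This proves (10) up to an error $u\epsilon$, and $\epsilon$ is arbitrary. ∎

## Appendix B: Proof of Corollary 2.3

Theorem 10 of [3] states that for $m,n\ge3$ and $0<p<1$,
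$$\tilde r(m,n;p)\le\min\{f(K_m,p),\,f(K_n,1-p)\}\le3\,\tilde r(m,n;p).$$

For $p\ge1/n$, monotonicity in $p$ and Theorem 2.1 give $f(K_m,p)=O_m(n^{x_m})$. For $p<1/n$, a new vertex extends a blue clique of size less than $n$ with probability at least $\frac14$. The greedy algorithm therefore gives $f(K_n,1-p)=O(n^2)$. This proves the upper bound.

For the lower bound take $p=(\ln n)^2/n$. An algorithm with $n^m$ queries uses at most $2n^m$ vertices, and $(2n^m)^n(1-p)^{\binom n2}\to0$. Hence $f(K_n,1-p)>n^m$ for large $n$, while Theorem 2.2 gives $f(K_m,p)=n^{x_m+o(1)}$. ∎
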